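# The exact range of modulus characterizations of weighted analytic Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reijonen described the weighted Besov space $\mathcal B^{p,q}_\nu$ in terms of $|f|$ for $p\ge1$ and a class of two-sided doubling weights. We prove such a description for all $p>1/2$ without reverse doubling, and determine exactly the weights for which it holds. We do the same for Reijonen's formula and for Dyakonov's Garsia-type formula, which solves a problem posed by Reijonen. We also classify, for all $0<p,q<\infty$ and all radial weights, the spaces that admit division by inner functions. Apart from $H^p$ and the case $p=q=2$, our description therefore covers every space that has a description of this kind.

## 1. Introduction

Throughout, $0<p,q<\infty$. A *weight* is an integrable function $\nu\ge0$ on $[0,1)$ with $\hat\nu(r)=\int_r^1\nu>0$ for all $r<1$. No doubling is assumed.

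Let $m$ be normalized Lebesgue measure on $\mathbb T$, let $\|\cdot\|_p$ be the $L^p(m)$ quasi-norm, and let $M_p(r,u)=\|u(r\,\cdot)\|_p$. For a function $u$ on $\mathbb D$ put
$$\|u\|_\nu=\Big(\int_0^1M_p^q(r,u)\,\nu(r)\,dr\Big)^{1/q},\qquad \langle u\rangle=\Big\|\frac{u}{1-|z|}\Big\|_\nu .$$
The space $X=\mathcal B^{p,q}_\nu$ consists of those $f\in H^p$ with $\|f\|_X=\|f\|_p+\|f'\|_\nu<\infty$.

Write $Pu(z)=\int u\,d\mu_z$ for the Poisson integral, and set
$$Df=P|f|-|f|,\qquad Sf(z)=\int\big||f|-P|f|(z)\big|\,d\mu_z,\qquad \Gamma f=\big(P|f|^2-|f|^2\big)^{1/2}.$$
Expressions involving $P|f|$ are $+\infty$ when $f\notin H^1$.

For $\beta>0$, the classes $\widehat{\mathcal D}_\beta$ and $\check{\mathcal D}_\beta$ are defined, respectively, by
$$\int_0^r\frac{\nu(t)\,dt}{(1-t)^\beta}\lesssim\frac{\hat\nu(r)}{(1-r)^\beta}\qquad\text{and}\qquad\int_r^1\frac{\nu(t)\,dt}{(1-t)^\beta}\lesssim\frac{\hat\nu(r)}{(1-r)^\beta}.$$
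The reverse doubling class $\check{\mathcal D}$ is defined by $\hat\nu(r)\ge C\hat\nu(1-(1-r)/K)$ for some $C,K>1$.

### Known results

Reijonen [8, Theorem 3] proved that, if $p\ge1$ and $\nu\in\widehat{\mathcal D}_q\cap\check{\mathcal D}$, then
$$\|f\|_X\asymp\|f\|_p+\langle Df\rangle+\langle Sf\rangle,\qquad f\in H^p.\tag{R}$$
This extends work of Aleman [1], Dyakonov [4] and Bøe [2]. It is the most general result of this type that I know.

For $p\ge2$ and $\nu=(1-r)^\alpha$ with $q/2-1<\alpha<q-1$, Dyakonov [4] proved
$$\|f\|_X\asymp\|f\|_p+\langle\Gamma f\rangle,\qquad f\in H^p.\tag{G}$$
The extension of (G) to general weights is posed as an open problem in [8, §1].

The space $X$ has the *F-property* if $If\in X$, with $I$ inner and $f\in H^p$, implies $f\in X$. This holds under Reijonen's hypotheses. For the classical Besov spaces, $\nu=(1-r)^{(1-s)q-1}$, it is known for $\max(0,1/p-1)<s<1$ by Toeplitz operator methods; see [7]. Vinogradov [10] showed that it fails for $s=0$ and $p=q<2$.

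### New results

Put $\kappa=\min(1,2-1/p)$.

- Call $\nu$ **admissible** if $p>1/2$ and $\nu\in\widehat{\mathcal D}_{\kappa q}$. This exponent also occurs in work on inner functions [9].
- Call $\nu$ **degenerate** if $\int_0^1(1-r)^{-q}\nu\,dr<\infty$. In that case $X=H^p$.

**Theorem 1.** *Let $0<p,q<\infty$ and let $\nu$ be any weight.*

*(a) The formula*
$$\|f\|_X\asymp\|f\|_p+\langle Df\rangle+\big\|\nabla P|f|\big\|_\nu,\qquad f\in H^p,\tag{N}$$
*holds if and only if $\nu$ is admissible, or $p\ge1$ and $\nu$ is degenerate.*

*(b) Formula (R) holds if and only if $\nu$ is admissible and belongs to $\check{\mathcal D}$, or $p\ge1$ and $\nu$ is degenerate.*

*(c) For $p\ge2$, formula (G) holds if and only if $\nu\in\widehat{\mathcal D}_q\cap\check{\mathcal D}_{q/2}$ or $\nu$ is degenerate.*

For example, $\nu=(1-r)^{-1}\log^{-2}\frac e{1-r}$ is not in $\check{\mathcal D}$, but it is admissible for all $p>1/2$ and all $q$.

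The right sides of these formulas do not increase when $|f|$ is increased in $\mathbb D$ with its boundary values kept fixed. Any membership criterion with this monotonicity implies (i) below. The next theorem therefore limits all such criteria.

**Theorem 2.** *For $0<p,q<\infty$ and any weight $\nu$, the following are equivalent.*

*(i) The outer factor of every nonzero function in $X$ belongs to $X$.*

*(ii) $X$ has the F-property.*

*(iii) $\|f\|_X\le C\|If\|_X$ for all $f\in H^p$ and all inner $I$.*

*(iv) Either $X=H^p$, or $\nu$ is admissible, or $p=q=2$ and $\hat\nu(r)/(1-r)^2$ is comparable to a nondecreasing function.*

In particular, the classical analytic Besov space $B^s_{p,q}$ with $0<s<1$ **fails** the F-property whenever $s\le1/p-1$.

Without the monotonicity requirement, there is a modulus description for every $p>0$. Let $f_w(z)=f(wz)$ and define the radial function
$$\Omega f(z)=\sup\big\{\,\big\||f_w|-|f|\big\|_p:\ |w|\le1,\ |1-w|\le1-|z|\,\big\}.$$

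**Theorem 3.** *For $0<p,q<\infty$, the formula $\|f\|_X\asymp\|f\|_p+\langle\Omega f\rangle$ holds on $H^p$ if and only if $\nu\in\widehat{\mathcal D}_q$ or $\nu$ is degenerate.*

Criteria of this last form for Lipschitz classes with regular majorants are due to Dyakonov and Pavlović; see [6, 7]. The point of Theorem 3 is the exact class of weights.

### Conventions and standard tools

Constants may depend on $p,q,\nu$; further dependence is shown by subscripts. Put $\sigma=\min(1,p)$, so that $\|\cdot\|_p^\sigma$ is subadditive. Let $\mathcal A$ be the set of functions analytic near $\overline{\mathbb D}$.

For real $u\in L^1$, let $\mathcal Hu(z)=\int\frac{\zeta+z}{\zeta-z}u(\zeta)\,dm(\zeta)$. Then $\operatorname{Re}\mathcal Hu=Pu$ and
$$|\nabla Pu|=|(\mathcal Hu)'|\le\frac{2P|u|}{1-|z|^2}.\tag{1}$$
The outer function with modulus $|\phi|$ is $O_\phi=\exp\mathcal H(\log|\phi|)$.

Let $u^*(\zeta)=\sup\{|u(z)|:|\zeta-z|\le30(1-|z|)\}$. We use the following classical facts, valid for all $p>0$.

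- For analytic $h$, $\|h^*\|_p\lesssim\|h\|_p$.
- If also $h(0)=0$, then $\|h\|_p\lesssim\|(\operatorname{Re}h)^*\|_p$ (Burkholder–Gundy–Silverstein [3]).
- The $L^p$ and $L^2$ norms of lacunary sums $\sum c_jz^{2^j}$ are comparable.
- The integral $\int|1-\rho\zeta|^{-\lambda}dm$ is comparable to $(1-\rho)^{1-\lambda}$ for $\lambda>1$, and to $\log\frac2{1-\rho}$ for $\lambda=1$.

## 2. Weights

Put
$$r_n=1-2^{-n},\quad \Delta_n=[r_n,r_{n+1}),\quad \hat\nu_n=\hat\nu(r_n),\quad v_n=2^n\hat\nu_n^{1/q},\quad W_n=\|z^{2^n}\|_X .$$
Note that $v_{n+1}\le2v_n$.

A positive sequence $(a_n)$ *grows geometrically* if $a_k\lesssim2^{-\varepsilon(n-k)}a_n$ for $k\le n$ and some $\varepsilon>0$. It is *almost increasing* if this holds with $\varepsilon=0$.

Geometric growth is equivalent to $A_n:=\sum_{k\le n}a_k\le Ca_n$, because this inequality gives $A_{n-1}\le(1-1/C)A_n$. Likewise, $(1/a_n)$ grows geometrically if and only if $\sum_{k\ge n}a_k\lesssim a_n$. We also use the following criterion.

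**(∗)** *If $a_{n+1}\lesssim a_n$, and there is $L$ with $\max_{1\le j\le L}a_{n+j}\ge2a_n$ for all large $n$, then $(a_n)$ grows geometrically.*

Indeed, from any large $k$ we get indices $k=k_0<k_1<\cdots$ with gaps at most $L$ and $a_{k_i}\ge2^ia_k$. Compare $a_n$ with $a_{k_i}$ for the first $k_i\ge n$.

For $\beta>0$, Fubini's theorem gives
$$\sum_{k\le n}2^{k\beta}\hat\nu_k\asymp\int_0^1\min\Big(2^n,\frac1{1-r}\Big)^\beta\nu\,dr,\qquad\sum_{k\ge n}2^{k\beta}\hat\nu_k\asymp\int_{r_n}^1\frac{\nu\,dr}{(1-r)^\beta}.\tag{2}$$
With the monotonicity of $\hat\nu$, this gives:

- $\nu\in\widehat{\mathcal D}_\beta$ if and only if $(2^{n\beta}\hat\nu_n)$ grows geometrically;
- $\nu\in\check{\mathcal D}_\beta$ if and only if $(2^{-n\beta}/\hat\nu_n)$ grows geometrically;
- $\nu\in\check{\mathcal D}$ if and only if $(1/\hat\nu_n)$ grows geometrically;
- $\nu$ is degenerate if and only if $\sum v_n^q<\infty$.

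On $\Delta_k$ with $k<n$ we have $r^{2^n-1}\le\exp(-2^{n-k-2})$. Hence
$$v_n\lesssim W_n\lesssim1+\max_{k\le n}2^{k-n}v_k.\tag{3}$$
If $(v_n)$ is almost increasing, then also
$$\int_0^1\big(1+2^n(1-r)\big)^{-2q}\nu\,dr\lesssim\sum_{k\le n}2^{-2q(n-k)}\hat\nu_k\lesssim\hat\nu_n.\tag{4}$$

**Lemma 4.** *If $W_n\to\infty$ and $v_k\lesssim W_n$ for $k\le n$, then $(v_n)$ is almost increasing and $W_n\asymp v_n$.*

*Proof.* Let $V_n=\max_{k\le n}v_k$. Since $W_n\to\infty$, the term $1$ in (3) can be dropped. Thus
$$V_n\lesssim W_n\lesssim\max_{k\le n}2^{k-n}v_k\le V_n.$$
So the displayed maximum is attained at some $k\ge n-d$, with $d$ fixed. For $n\ge d$ we get $V_{n-d}\le V_n\lesssim v_k\le2^dv_{n-d}$. Both claims follow. ∎

For $f\in H^p$ and a parameter $\beta>0$, define the nondecreasing sequences
$$x_n=M_p(r_n,f'),\qquad e_n=\Big(\sum_{j\ge0}(2^{-j\beta}x_{n+j+2})^\sigma\Big)^{1/\sigma}.$$
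For a nonnegative sequence $a$, put $[a]^q=\sum_na_n^q\int_{\Delta_n}\nu$.

**Lemma 5.** *Let $\nu\in\widehat{\mathcal D}_{\beta q}$ and $f\in X$.*

*(a) We have $[e]\lesssim\|f'\|_\nu$. In particular, every $e_n$ is finite.*

*(b) If $\alpha\ge0$ and $(2^{-n\alpha q}/\hat\nu_n)$ grows geometrically, then $\tilde e_n=\big(\sum_{k\le n}(2^{(n-k)\alpha}e_k)^\sigma\big)^{1/\sigma}$ satisfies $[\tilde e]\lesssim\|f'\|_\nu$.*

*Proof.* We use the elementary inequality
$$\Big(\sum_jy_j^\sigma\Big)^{q/\sigma}\lesssim_\varepsilon\sum_j2^{\varepsilon|j|}y_j^q\qquad(y_j\ge0,\ \varepsilon>0).\tag{5}$$

(a) Choose $0\le\beta'<\beta$ with $\hat\nu_k\lesssim2^{\beta'q(n-k)}\hat\nu_n$ for $k\le n$. With $x_{-1}=0$,
$$[(x_{n+j})_n]^q=\sum_i(x_i^q-x_{i-1}^q)\,\hat\nu_{\max(i-j,0)}\lesssim2^{j\beta'q}[x]^q\le2^{j\beta'q}\|f'\|_\nu^q.$$
Apply (5) with $\varepsilon<(\beta-\beta')q$.

(b) By (5) with small $\varepsilon$, and with $e_{-1}=0$,
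$$[\tilde e]^q\lesssim\sum_ke_k^q\hat\nu_k=\sum_i(e_i^q-e_{i-1}^q)\sum_{k\ge i}\hat\nu_k\lesssim\sum_i(e_i^q-e_{i-1}^q)\hat\nu_i=[e]^q.\qquad∎$$

## 3. Sufficiency in Theorems 1 and 3

### The modulus controls the derivative

The next lemma follows Pavlović's use of the Schwarz lemma [6] and his approach to subharmonic behaviour [7].

**Lemma 6.** *(a) For $f\in H^1$,*
$$|f'|\le\big|\nabla P|f|\big|+\frac{2Df}{1-|z|^2}\le\frac{2(Sf+Df)}{1-|z|^2}.$$

*(b) For $f\in H^p$, $(1-r)M_p(r,f')\lesssim\Omega f(r)$.*

*Proof.* (a) Let $f\not\equiv0$ and fix $z$. Add an imaginary constant to $\mathcal H|f|$ to obtain a function $U$ with $U(z)=P|f|(z)$. Since $|f|\le\operatorname{Re}U$, the Schwarz–Pick lemma applies to $f/U$. It gives
$$|f'(z)|\le|U'(z)|+\frac{2(U(z)-|f(z)|)}{1-|z|^2}.$$
The second inequality is (1) applied to $|f|-P|f|(z)$.

(b) We first show that
$$|h'(0)|^p\lesssim\int_{\mathbb D}\big||h|-c\big|^p\,dA\qquad(h\in\mathcal A,\ c\in\mathbb R).\tag{6}$$
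Put $u=|h|-c$. For discs $D(z,\delta)\subset\mathbb D$, Schwarz–Pick gives
$$\delta|h'(z)|\le2\Big(\sup_{D(z,\delta)}|h|-|h(z)|\Big)\le4\sup_{D(z,\delta)}|u|.$$
Let $A=\max(1-|z|)^{2/p}|u(z)|$ be attained at $z_0\in\mathbb D$, and let $d=1-|z_0|$. Then $|u|\le2^{2/p}|u(z_0)|$ on $D(z_0,d/2)$, so $|h'|\lesssim|u(z_0)|/d$ on $D(z_0,d/4)$. Thus $|u|\ge|u(z_0)|/2$ on a disc of radius comparable to $d$, and $A^p\lesssim\int|u|^pdA$. Since $|h'(0)|\le8\sup_{D(0,1/2)}|u|\lesssim A$, (6) follows.

Now let $t=1-r$. Apply (6), rescaled, to $w\mapsto f(w\zeta)$ on $D(1-t/2,t/4)$, with $c=|f(\zeta)|$. Integrating in $\zeta$ gives $tM_p(1-t/2,f')\lesssim\Omega f(r)$. ∎

Cauchy's formula also gives $(1-|z|^2)|f'|\le\Gamma f$ for $f\in H^2$. Hence "$\lesssim$" holds in all four formulas, for every weight.

The opposite inequalities are immediate in the stated degenerate cases. Indeed, $M_p(r,Df)$ and $M_p(r,Sf)$ for $p\ge1$, $M_p(r,\Gamma f)$ for $p\ge2$, and $\Omega f$ for all $p$, are $O(\|f\|_p)$.

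### The derivative controls the modulus

For $h\in\mathcal A$, consider the Calderón-type maximal function
$$h^\sharp(\zeta)=\sup_{0<\delta\le\pi}\delta^{-2}\int_{-\delta}^\delta|h(\zeta e^{iy})-h(\zeta)|\,dy.$$
Part (b) below is what removes reverse doubling. Its proof adapts the maximal function approach to Hardy–Sobolev spaces; compare [5].

**Lemma 7.** *Let $h\in\mathcal A$.*

*(a) For $|w|\le1$, $\|h_w-h\|_p\lesssim|1-w|\,\|h'\|_p$.*

*(b) If $p>1/2$, then for $0\le r<1$,*
$$\|h^\sharp\|_p+M_p(r,\nabla P|h|)+\frac{M_p(r,Dh)}{1-r}\lesssim\|h'\|_p .$$

*Proof.* Let $\varphi=(h')^*$. For $|y|\le\delta\le\pi$, join $\zeta$ to $\zeta e^{iy}$ by two radial segments and an arc of radius $1-\delta/\pi$. This gives
$$|h(\zeta e^{iy})-h(\zeta)|\le2\delta\varphi(\zeta)+\int_0^{\delta/\pi}|h'((1-t)\zeta e^{iy})|\,dt.\tag{7}$$
The integrand is at most $\varphi(\zeta e^{iy})$. Also $|h(\rho\zeta)-h(\zeta)|\le(1-\rho)\varphi(\zeta)$. These bounds prove (a).

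For (b), fix $1/2<\tau<\sigma$ and let $\Phi=(M\varphi^\tau)^{1/\tau}$, where $M$ is the Hardy–Littlewood maximal operator. Then $\|\Phi\|_p\lesssim\|h'\|_p$.

The integrand in (7) is at most $\varphi(\zeta e^{iy'})$ whenever $|y'-y|\le t$. It is therefore $O((\delta/t)^{1/\tau}\Phi(\zeta))$. Use this bound to the power $1-\tau$, and the bound $\varphi(\zeta e^{iy})$ to the power $\tau$. We get
$$\int_{-\delta}^\delta|h'((1-t)\zeta e^{iy})|\,dy\lesssim\delta\,(\delta/t)^{1/\tau-1}\,\Phi(\zeta).$$
Since $1/\tau-1<1$, integration in $t$ gives $h^\sharp\lesssim\varphi+\Phi$. Hence $\|h^\sharp\|_p\lesssim\|h'\|_p$.

Let $U=\mathcal H|h|$, so that $\operatorname{Re}(izU')=\partial_\theta P|h|$. The angular derivative of the Poisson kernel has mean zero. Thus, for $z$ in the cone at $\zeta$ and $t=1-|z|$,
$$\big|\partial_\theta P|h|(z)\big|\lesssim\int_{-\pi}^\pi\frac{t\,|h(\zeta e^{iy})-h(\zeta)|}{(t+|y|)^3}\,dy\lesssim\sum_{j\ge0}2^{-j}h^\sharp(\zeta).$$
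By the Burkholder–Gundy–Silverstein theorem, $\|U'\|_p\lesssim\|h'\|_p$. This bounds $M_p(r,\nabla P|h|)$. Finally, $Dh$ vanishes on $\mathbb T$, so $Dh(r\zeta)\le(1-r)\big((U')^*(\zeta)+\varphi(\zeta)\big)$. ∎

**Lemma 8.** *Let $f\in H^p$.*

*(a) With $\beta=1$, we have $\|f_w-f\|_p\lesssim2^{-n}e_n$ for $|w|\le1$ and $|1-w|\le2^{1-n}$.*

*(b) If $p>1/2$ and $\beta=\kappa$, then $M_p(r,P|f-f_{r_n}|)\lesssim2^{-n}e_n$ for $r\in\Delta_n$. In particular, $f\in H^1$ if $e_n<\infty$.*

*Proof.* Let $d_k=f_{r_{k+1}}-f_{r_k}$, so that $f-f_{r_n}=\sum_{k\ge n}d_k$ a.e. on $\mathbb T$. Lemma 7(a) gives $\|d_k\|_p\lesssim2^{-k}x_{k+1}$. Hence $\|f-f_{r_n}\|_p\lesssim2^{-n}e_n$ with $\beta=1$. This proves (b) for $p\ge1$. Together with Lemma 7(a) for $h=f_{r_n}$, it also proves (a).

Let $1/2<p<1$ and $k\ge n$. Partition $\mathbb T$ into $2^k$ equal arcs $J$, with centres $\zeta_J$. By our choice of aperture,
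$$\sup_J|d_k|\le2^{-k}\inf_J\big((f')_{r_{k+2}}\big)^*.$$
Therefore $\sum_J\sup_J|d_k|^p\lesssim2^k(2^{-k}x_{k+2})^p$.

For $|z|=r\in\Delta_n$ we have $\mu_z(J)\lesssim2^{-k-n}|\zeta_J-z|^{-2}$. Since $2p>1$, this gives $\int\mu_{r\zeta}(J)^p\,dm(\zeta)\lesssim2^{-kp}2^{n(p-1)}$.

Now $(P|d_k|(z))^p\le\sum_J\sup_J|d_k|^p\,\mu_z(J)^p$, and so
$$M_p(r,P|d_k|)\lesssim2^{-n}2^{-(k-n)\kappa}x_{k+2}.$$
Sum the $p$-th powers over $k\ge n$. ∎

We now prove the remaining inequalities. Let $f\in X$ and $r\in\Delta_n$.

**Formula (N).** Let $\nu$ be admissible, $\beta=\kappa$ and $h=f_{r_n}$. We have $Df\le Dh+2P|f-h|$. By (1), also
$$\big|\nabla P|f|\big|\le\big|\nabla P|h|\big|+\frac{2P|f-h|}{1-|z|}.$$
Lemmas 7(b) and 8(b) give
$$\frac{M_p(r,Df)}{1-r}+M_p(r,\nabla P|f|)\lesssim e_n.$$
Apply Lemma 5(a).

**Formula (R).** Suppose in addition that $\nu\in\check{\mathcal D}$. Let $J_k$ be the arc centred at $\zeta$ with $m(J_k)=2^{-k}$. Let $c_k$ be the mean of $f$ on $J_k$, and put $o_k(\zeta)=2^k\int_{J_k}|f-c_k|\,dm$. Then
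$$o_k(\zeta)\lesssim2^{-k}(f_{r_k})^\sharp(\zeta)+P|f-f_{r_k}|(r_k\zeta),$$
so $\|o_k\|_p\lesssim2^{-k}e_k$. Since $|c_{i+1}-c_i|\le2o_i$, the dyadic majorant of the Poisson kernel gives
$$Sf(r\zeta)\le2\int|f-c_n|\,d\mu_{r\zeta}\lesssim\sum_{k\le n}2^{k-n}\sum_{i=k}^no_i(\zeta)\lesssim\sum_{i\le n}2^{i-n}o_i(\zeta).$$
Hence $M_p(r,Sf)/(1-r)\lesssim(\sum_{i\le n}e_i^\sigma)^{1/\sigma}$. Apply Lemma 5(b) with $\alpha=0$.

**Formula (G).** Take $\beta=1$. We have $\Gamma f(z)=\min_c\|f-c\|_{L^2(\mu_z)}$. At $z=r\zeta$ choose $c=f(\zeta)$. Minkowski's inequality in $L^{p/2}$ and Lemma 8(a) give
$$M_p^2(r,\Gamma f)\le\int_{\mathbb T}\|f_w-f\|_p^2\,d\mu_r(w)\lesssim\sum_{k\le n}2^{k-n}4^{-k}e_k^2 .$$
Hence $M_p(r,\Gamma f)/(1-r)\lesssim\sum_{k\le n}2^{(n-k)/2}e_k$. Apply Lemma 5(b) with $\alpha=1/2$.

**Theorem 3.** With $\beta=1$, Lemma 8(a) gives $\Omega f(r)/(1-r)\lesssim e_n$. Apply Lemma 5(a).

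This proves all the "if" statements in Theorems 1 and 3.

## 4. Proof of Theorem 2

Clearly (iii)⇒(ii)⇒(i).

**(iv)⇒(iii).** If $X=H^p$, the two quasi-norms are equivalent by the open mapping theorem. If $\nu$ is admissible, use (N) and $D(If)\ge Df$.

In the remaining case, $p=q=2$ and $(v_n)$ is almost increasing. By (3), $\|z^k\|_X\asymp v_n$ for $2^n\le k<2^{n+1}$. Thus $\|f\|_X^2\asymp\sum\beta_k|\hat f(k)|^2$ with $(\beta_k)$ nondecreasing, and a classical argument applies. Let $\Pi_k$ be the projection onto polynomials of degree less than $k$. Then
$$\|\Pi_k(If)\|_2=\|\Pi_k(I\,\Pi_kf)\|_2\le\|\Pi_kf\|_2.$$
Hence $\sum_{j\ge k}|\hat f(j)|^2\le\sum_{j\ge k}|\widehat{If}(j)|^2$ for all $k$. Summation by parts gives (iii).

**For the rest of this section we assume (i) and prove (iv).**

### Step 1. A Baire category argument

The space $X$ is complete, and $\|\cdot\|_X$ is lower semicontinuous under locally uniform convergence.

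**Lemma 9.** *Let $\mathcal E\subset\mathcal A$ be a linear space, and let $\mathcal E_0\subset\mathcal E$ be dense in $\mathcal E$ for $\|\cdot\|_X$. There are $g_0\in\mathcal E_0$ and $\delta,A>0$ such that $\|O_g\|_X\le A$ whenever $0\ne g\in\mathcal E$ and $\|g-g_0\|_X<\delta$.*

*Proof.* Let $Y$ be the closure of $\mathcal E$ in $X$. For $A\in\mathbb N$, let $E_A$ consist of $0$ and all $g\in Y$ of the form $Ih$, where $I$ is inner, $h$ is zero-free and $\|h\|_X\le A$. By (i), these sets cover $Y$.

Each $E_A$ is closed. Suppose $I_kh_k\to g\ne0$ in $X$. Along a subsequence, $I_k\to I$ and $h_k\to h$ locally uniformly. Then $g=Ih$, $|I|\le1$ and $\|h\|_X\le A$, and $h$ is zero-free by Hurwitz's theorem. Moreover $\|h\|_p\le\liminf\|h_k\|_p=\|g\|_p$, which forces $I$ to be inner.

By Baire's theorem, some $E_A$ contains a ball of $Y$ centred in $\mathcal E_0$. The inner factor of a nonzero $g\in\mathcal A$ is a finite Blaschke product. So for such $g$ the zero-free factor $h$ is a unimodular multiple of $O_g$. ∎

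### Step 2. If $\liminf W_n<\infty$, then $X=H^p$

Apply Lemma 9 with $\mathcal E=\mathcal A$, choosing $g_0$ without zeros on $\mathbb T$. For a polynomial $Q$ and $N=2^n$,
$$\|z^NQ\|_X\le W_n\max\big(\|Q\|_p,\|Q+zQ'/N\|_p\big).$$
So there is $0<\delta_1<\|g_0\|_p$ such that $\|Q\|_p<\delta_1$ implies $\|O_{g_0+z^NQ}\|_X\le A$ for infinitely many $N$.

Fix such a $Q$. On $\mathbb T$ put $\chi=Q/g_0$ where $|Q|<|g_0|$, and $\chi=\overline{g_0/Q}$ elsewhere. The function $|Q|^2-|g_0|^2$ is real analytic and not identically zero. Hence $\sum_{l\ge1}|\chi|^l/l=-\log(1-|\chi|)$ is integrable. Also, almost everywhere,
$$\log|g_0+\zeta^NQ|=\log\max(|g_0|,|Q|)-\operatorname{Re}\sum_{l\ge1}\frac{(-\chi)^l\zeta^{Nl}}l.$$
By the Riemann–Lebesgue lemma, applied term by term, $O_{g_0+z^NQ}\to O_{\max(|g_0|,|Q|)}$ locally uniformly. The limit therefore has norm at most $A$.

Moduli of polynomials are dense in the nonnegative part of $L^p$. Also $|\log x-\log y|\lesssim|x-y|^\sigma$ for $x,y\ge\min_{\mathbb T}|g_0|$. A second passage to the limit gives $O_{\max(|g_0|,\phi)}\in X$ whenever $\phi\ge0$ and $\|\phi\|_p<\delta_1$.

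Take $\phi=|g_0|e^u1_{\{u>0\}}$, and note that $1/O_{g_0}\in\mathcal A$ is a multiplier of $X$. We obtain $\delta_2>0$ such that
$$e^{\mathcal Hu}\in X\quad\text{whenever}\quad u\ge0\ \text{ and }\int_{\{u>0\}}e^{pu}\,dm<\delta_2.\tag{8}$$

Let $f\in H^p$. Put $u_0=\log^+(|f|/T)$, with $T$ so large that $\int_{\{u_0>0\}}e^{pu_0}dm<e^{-p}\delta_2/2$. By (8), $O=e^{\mathcal Hu_0}\in X$.

If $0\le u\le1$ and $m\{u>0\}<e^{-p}\delta_2/2$, then (8) also gives $Oe^{\mathcal Hu}\in X$. Since $|e^{\mathcal Hu}|\ge1$,
$$|O\,(\mathcal Hu)'|\le|O'|+|(Oe^{\mathcal Hu})'|.$$
Thus $\|O\,(\mathcal Hu)'\|_\nu<\infty$. By taking finite linear combinations, this holds for every bounded real $u$.

The function $b=f/O$ is bounded, and $b'=(\mathcal H\operatorname{Re}b)'$. Therefore $f'=O'b+Ob'$ satisfies $\|f'\|_\nu<\infty$. So $X=H^p$.

### Step 3. A quantitative consequence of (i)

**Lemma 10.** *There is a constant $C$ with the following property. Let $G\in\mathcal A$ have no zeros on $\mathbb T$, and put $F=O_G$ and $N=2^n$. Then*
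$$N\Big(\int_{r_n}^1M_p^q(r^N,F')\,\nu\,dr\Big)^{1/q}\le C\,\|G(z^N)\|_X\tag{9}$$
*in each of these cases:*

*(a) $G(0)=0$ and $n\ge n_0(F)$;*

*(b) $(v_k)$ grows geometrically and $n\ge n_0(G)$.*

*Proof.* Apply Lemma 9 to $\mathcal E=(1-z)^{12}\mathcal A$, with $g_0\ne0$. Constants below may depend on $g_0,\delta,A$. The idea is to place a copy of $G(z^N)$ near the point $1$, where $g_0$ is negligible.

We may assume that $F$ is nonconstant. Put $B=\|G(z^N)\|_X\ge\|F\|_p$. The left side of (9) is $O_F(N)$, so we may also assume $B\lesssim_FN$.

*The localizing function.* Let $l=\lceil n/4\rceil$ and $\varepsilon=2^{-l}$. Fix an integer $K\ge2+1/p$ and put
$$\psi=\frac{\varepsilon^K(1-z)^{12}}{(1+\varepsilon-z)^{K+12}},\qquad\Psi=\frac{\varepsilon^K}{|1+\varepsilon-z|^K},\qquad u=\psi\,G(z^N)\in\mathcal E.$$
The function $\psi$ is outer, $|\psi|+\varepsilon|\psi'|\lesssim\Psi$, and
$$M_p(r,\Psi)\lesssim\varepsilon^{1/p}\big(1+(1-r)/\varepsilon\big)^{-2}.\tag{10}$$
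On arcs of angle $2\pi/N$, the function $\Psi$ varies by a bounded factor. Hence
$$M_p\big(r,\Psi\,h(z^N)\big)\lesssim\varepsilon^{1/p}M_p(r^N,h)\qquad(h\in\mathcal A,\ 0\le r\le1).$$

In case (a), Lemma 7(a) with $w=0$ gives $M_p(\rho,G)\lesssim\rho M_p(\rho,G')$. Since $\varepsilon^{-1}\le N$, the product rule yields
$$\|u\|_X\lesssim\varepsilon^{1/p}B,\tag{11}$$
with a constant independent of $G$.

In case (b), apply the same estimate to $G-G(0)$. By (4) and (10), the remaining term satisfies $\|G(0)\psi\|_X\lesssim_G\varepsilon^{1/p}(1+v_l)$. Here $1+v_l=o(v_n)$ and $B\gtrsim_Gv_n$. So (11) again holds for large $n$, with a constant independent of $G$.

Put $c=c_0\varepsilon^{-1/p}/B$ and $g=g_0+cu$. By (11), a small fixed $c_0>0$ ensures $\|cu\|_X<\delta$. Note that $N^{-1}\lesssim_Fc\lesssim_F\varepsilon^{-1/p}$.

Fix $z_0\in\mathbb D$ with $g_0(z_0)\ne0$. Since $|cu(z_0)|\lesssim_F\varepsilon^{K-1/p}\to0$, we have $|g(z_0)|\ge|g_0(z_0)|/2$ for large $n$. In particular $g\ne0$, so $\|O_g\|_X\le A$.

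*Comparison of the outer factors.* Let $\ell=\log|g/(cu)|$ on $\mathbb T$. Up to a unimodular constant,
$$O_g=c\,\psi\,F(z^N)\,e^{\mathcal H\ell}.\tag{12}$$
Since $|G|=|F|$ on $\mathbb T$, both $\|\log|cu|\|_1$ and $\sup\log^+|g|$ are $O_F(\log N)$. Moreover
$$\int\big|\log|g|\big|\,d\mu_{z_0}\le2\int\log^+|g|\,d\mu_{z_0}-\log|g(z_0)|.$$
Thus $\|\ell\|_1\lesssim_F\log N$.

On the arc $J=\{e^{i\theta}:\varepsilon\le\theta\le4\varepsilon\}$ we have $|\psi|\asymp1$. So $|g_0/(cu)|\lesssim_F\varepsilon^{12}N\le N^{-2}$ there, and $|\ell|\lesssim_FN^{-2}$ on $J$ for large $n$.

Consider
$$R=\{re^{i\theta}:r_n\le r\le r_{2n},\ 2\varepsilon\le\theta\le3\varepsilon\}.$$
Splitting the integrals over $J$ and its complement, we get on $R$
$$|P\ell|\lesssim_FN^{-2}+N^{-1}\varepsilon^{-2}\log N\to0,\qquad|(\mathcal H\ell)'|\lesssim_F1+\varepsilon^{-2}\log N.$$
Also $|\psi|\asymp1$ on $R$. Differentiating (12) gives, for large $n$,
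$$N|F'(z^N)|\le C_1c^{-1}|O_g'(z)|+O_F(N^{1/2}\log N),\qquad z\in R,$$
where $C_1$ is independent of $G$.

Integrate $p$-th powers over $2\varepsilon\le\theta\le3\varepsilon$. The number of full periods of the left side in this interval is comparable to $N\varepsilon$. The error term can be absorbed because $M_p(r^N,F')\ge M_p(1/4,F')>0$. We obtain, with a constant independent of $G$,
$$NM_p(r^N,F')\lesssim B\,M_p(r,O_g'),\qquad r_n\le r\le r_{2n}.$$
For large $n$ we have $\|F'\|_p\le2M_p(r_{2n}^N,F')$. So the estimate extends to $r>r_{2n}$ by monotonicity of the means. Integrating its $q$-th power against $\nu$ and using $\|O_g\|_X\le A$ proves (9). In case (a), every threshold on $n$ depended only on $F$. ∎

From now on suppose $X\ne H^p$. By Step 2, $W_n\to\infty$.

Apply Lemma 10(a) to $G=z^{2^L}(2+z)$, $L\ge0$. The outer factor is $2+z$ for every $L$. So $v_n\lesssim W_{n+L}$ uniformly in $L$ and $n$; the finitely many $n<n_0$ are covered by $W_{n+L}\ge1$. Lemma 4 gives
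$$(v_n)\text{ is almost increasing},\qquad v_n\asymp W_n\to\infty.\tag{13}$$
This proves (iv) when $p=q=2$.

### Step 4. If $(p,q)\ne(2,2)$, then $(v_n)$ grows geometrically

Suppose $(v_n)$ does not grow geometrically. By (∗) and (13), there is a sequence of indices $n\to\infty$ along which, for each fixed $j\ge0$, eventually
$$\hat\nu_{n+j}\asymp2^{-jq}\hat\nu_n,\tag{14}$$
with constants independent of $j$. Define $|h|_0^q=\sum_{j\ge0}2^{-jq}M_p^q(r_j,h')$. We claim that
$$|O_G|_0\lesssim|G|_0\quad\text{for all polynomials }G\ne0\text{ with }G(0)=0.\tag{15}$$

Replacing $G$ by $G_\rho$ and letting $\rho\uparrow1$, we may assume that $G$ has no zeros on $\mathbb T$. Put $F=O_G$ and $N=2^n$. We have $r_j\le r^N\le r_{j+2}$ on $\Delta_{n+j}$, and $r^N\le r_1$ for $r<r_n$. So for each $L$,
$$\|(G(z^N))'\|_\nu^q\le M_p^q(r_1,G')W_n^q+N^q\sum_{j<L}M_p^q(r_{j+2},G')\,\hat\nu_{n+j}+N^q\|G'\|_p^q\,\hat\nu_{n+L}.$$
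Divide by $v_n^q$, let $n\to\infty$ along our sequence, and then let $L\to\infty$. This gives $\limsup\|G(z^N)\|_X/v_n\lesssim|G|_0$.

By (14), there is a fixed $d$ such that, for each $j$, eventually $\hat\nu_{n+j+d}\le\hat\nu_{n+j}/2$. Hence for each $L$, eventually,
$$d\int_{r_n}^1M_p^q(r^N,F')\,\nu\,dr\ge\sum_{j<L}M_p^q(r_j,F')(\hat\nu_{n+j}-\hat\nu_{n+j+d})\gtrsim\hat\nu_n\sum_{j<L}2^{-jq}M_p^q(r_j,F').$$
Now (9) proves (15).

We test (15) on $G=\sum_{j=1}^L\lambda_jz^{2^{l+j}}Q_j$, where the $Q_j$ are fixed polynomials, $|\lambda_j|=1$, and $l$ is large. For a polynomial $Q$, all large $i$, and all $k$,
$$2^{-k}M_p\big(r_k,(z^{2^i}Q)'\big)\le2\cdot2^{i-k}r_k^{2^i-1}\|Q\|_p\lesssim2^{-|i-k|}\|Q\|_p.$$
By (5), therefore,
$$|G|_0\lesssim\Big(\sum_j\|Q_j\|_p^q\Big)^{1/q}.\tag{16}$$

*First, $q\ge\max(p,2)$.* With $L=1$, (15) and (16) give $|h|_0\lesssim\|h\|_p$ for polynomials $h$ without zeros in $\overline{\mathbb D}$. By Taylor approximation, the same holds for all $h\in\mathcal A$ without zeros in $\overline{\mathbb D}$.

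If $h\in\mathcal A$ has no zeros on $\mathbb T$, then $h=(h+2O_h)-2O_h$ is a difference of two such functions, each of norm $O(\|h\|_p)$. By dilation, $|h|_0\lesssim\|h\|_p$ on all of $\mathcal A$.

The functions $(1-r_Lz)^{-1/p}$ and $\sum_{j=1}^Lz^{2^j}$ both satisfy $M_p(r_j,h')\gtrsim2^j$ for $1\le j\le L$, and so $|h|_0\gtrsim L^{1/q}$. Their $H^p$ norms are comparable to $L^{1/p}$ and $L^{1/2}$. Hence $q\ge p$ and $q\ge2$.

*Second, $q\le\min(p,2)$.* Since $G(0)=0$, Lemma 7(a) gives $|(2\pm z)G|_0\lesssim|G|_0$. The outer factors $(2\pm z)O_G$ have derivatives $2O_G'(0)\pm O_G(0)$ at the origin. So the term $j=0$ in (15) gives
$$\exp\int\log|G|\,dm=O_G(0)\lesssim|G|_0.$$
Average the logarithm over independent $\lambda_j$, uniformly distributed on $\mathbb T$, and use (16):
$$\exp\int\mathbb E\log\Big|\sum_j\lambda_jQ_j\Big|\,dm\lesssim\Big(\sum_j\|Q_j\|_p^q\Big)^{1/q}.\tag{17}$$
By Jensen's formula, the expectation is at least $\log\max_j|Q_j|$.

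Take $Q_j=((1+e^{2\pi ij/L}z)/2)^{L^2}$ with $L\ge2$. Then $\max_j|Q_j|\ge\cos^{L^2}(\pi/(2L))\gtrsim1$ on $\mathbb T$, and $\|Q_j\|_p\asymp L^{-1/p}$. So (17) gives $1\lesssim L^{1/q-1/p}$, that is, $q\le p$.

Next take $Q_j=1$. Jensen's formula and the central limit theorem give
$$\mathbb E\log|\lambda_1+\dots+\lambda_L|=\mathbb E\log^+|\lambda_2+\dots+\lambda_L|\ge(\tfrac12-o(1))\log L.$$
So (17) gives $q\le2$.

Thus $p=q=2$, which proves Step 4. Geometric growth of $(v_n)$ means $\nu\in\widehat{\mathcal D}_q$, so (iv) is proved for $p\ge1$.

### Step 5. The case $p<1$

By Step 4, Lemma 10(b) applies. Fix an integer $K\ge1/p$. For $L\ge0$ put $\eta=2^{-L}$, $a=1-\eta$, and
$$b=\frac{a-z}{1-az},\qquad w=1-b=\frac{\eta(1+z)}{1-az},\qquad F=\exp\sum_{i=1}^K\frac{w^i}i,\qquad G=bF.$$
Then $F=O_G$, and $|F|\asymp1$ uniformly in $L$. Since $G$ is a Weierstrass primary factor in $w$, we have $G'=w^KFb'$. As $|b'|\asymp\eta|1-az|^{-2}$, it follows that
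$$M_p(\rho,G')\lesssim\eta^{1/p-1}\big(1+(1-\rho)/\eta\big)^{-2}.$$
Considering $N(1-r)\le1$ and $N(1-r)>1$ separately, one sees that
$$r^{N-1}\big(1+(1-r^N)/\eta\big)^{-2}\lesssim\big(1+2^{n+L}(1-r)\big)^{-2}.$$
By (4), $\|G(z^N)\|_X\lesssim1+\eta^{1/p}v_{n+L}$. For large $n$, the term $1$ can be dropped by (13).

From $G'=b'F+bF'$ we get $|b'|\lesssim|G'|+|F'|$. Thus (9) yields
$$\int_{r_n}^1M_p^q(r^N,b')\,\nu\,dr\le C\eta^{(1/p-1)q}\,\hat\nu_{n+L},\qquad n\ge n_0(L),\tag{18}$$
with $C$ independent of $L$.

Restricting the integral to $r\ge r_{n+L}$ gives $M_p(r_L,b')\lesssim\eta^{1/p-1}$. For $p<1/2$ this contradicts $|b'(0)|\ge\eta$ as $L\to\infty$. For $p=1/2$ it contradicts $M_{1/2}(r_L,b')\gtrsim\eta L^2$. So $p>1/2$.

Now $M_p(r^N,b')\gtrsim\eta\,2^{\kappa\min(j,L)}$ for $r\in\Delta_{n+j}$. With $y_n=2^{n\kappa q}\hat\nu_n$, (18) therefore implies
$$\sum_{j=0}^Ly_{n+j}\le C'y_{n+L},\qquad n\ge n_0(L).$$
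Using this also with each $j\le L$ in place of $L$ gives $y_n\le C'y_{n+j}$ for large $n$. Hence $Ly_n\le C'^2y_{n+L}$ for large $n$.

Take $L\ge2C'^2$. By (∗), $(y_n)$ grows geometrically, so $\nu$ is admissible. This completes the proof of Theorem 2. ∎

## 5. Necessity in Theorems 1 and 3

Suppose that one of the four formulas holds. For $f=z^N$ with $N=2^n$, each of $Df$, $\Gamma f$ and $\Omega f$ is at least $1-r^N\gtrsim\min(1,N(1-r))$. By (2),
$$\sum_{k\le n}v_k^q\lesssim W_n^q.$$
If $\nu$ is not degenerate, the left side tends to infinity. Lemma 4 then gives $W_n\asymp v_n$, and hence $\nu\in\widehat{\mathcal D}_q$. This completes Theorem 3, and Theorem 1(a) for $p\ge1$.

Suppose $p<1$ and (N) or (R) holds. Then $X\subset H^1$, so $X\ne H^p$. Also $X$ has the F-property, because $D(If)\ge Df$ and the other terms depend only on the boundary modulus. By Theorem 2, $\nu$ is admissible. This completes Theorem 1(a).

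For (b), it remains to show that (R) forces $\nu\in\check{\mathcal D}$ when $\nu$ is not degenerate. Let $h=(1+z)^2$, whose boundary modulus is $2+2\cos\theta$. Pairing the points $\theta+y$ and $\theta-y$ gives
$$Sh(\rho e^{i\theta})\ge\frac{2|\sin\theta|}\pi\int_0^\pi\frac{(1-\rho^2)\sin y}{1-2\rho\cos y+\rho^2}\,dy\gtrsim|\sin\theta|\,(1-\rho)\log\frac1{1-\rho}.$$
For $f=h(z^N)$ we have $Sf(z)=Sh(z^N)$ and $\|f\|_X\lesssim W_n\asymp v_n$. If $r\ge r_{n+j}$, then $M_p(r,Sf)\gtrsim jN(1-r)$. So (R) gives $j^q\hat\nu_{n+j}\lesssim\hat\nu_n$ for all $n$ and $j$. For a fixed large $j$ we get $\hat\nu_{n+j}\le\hat\nu_n/2$, so $\nu\in\check{\mathcal D}$.

For (c), note that $\Gamma(z^N)\asymp(N(1-r))^{1/2}$ for $r\ge r_n$. If (G) holds and $\nu$ is not degenerate, then
$$N^{q/2}\int_{r_n}^1\frac{\nu\,dr}{(1-r)^{q/2}}\lesssim W_n^q\asymp N^q\hat\nu_n.$$
By (2), $\nu\in\check{\mathcal D}_{q/2}$. ∎
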